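\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mass}{mass}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
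\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title{Regularity of tensor products of proper dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dg algebra is called regular if its category of perfect complexes has a strong generator. For proper schemes over a perfect field, this property is equivalent to smoothness and is therefore preserved by products. Over every field of positive characteristic, we construct proper dg algebras $A_n$, indexed by the nonzero integers, such that $A_{n_1}\otimes\dots\otimes A_{n_r}$ is regular if, and only if, no nonempty subfamily of the indices sums to zero. In particular, every tensor power of $A_1$ is regular, although $A_1$ is not smooth. The algebras come from wild Fourier--Mukai actions on powers of an ordinary elliptic curve. The main intermediate result is a factorial lower bound for the mass of certain orbits of Bridgeland stable objects.
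\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a separated Noetherian scheme of finite Krull dimension. The category $\Perf(X)$ detects the regularity of $X$ in three ways. Classically, $X$ is regular exactly when every bounded complex with coherent cohomology is perfect. Neeman proved that regularity is also equivalent to the existence of a strong generator of $\Perf(X)$ \cite{Nee21}, and to the existence of a bounded $t$-structure on it \cite{Nee24}. De Deyn, Lank, Manali Rahul and Peng extended all three criteria to large classes of algebraic stacks \cite{DLMP}. This article asks what these criteria measure when there is no underlying space.

A dg algebra $A$ over a field is \emph{proper} if its total cohomology is finite dimensional, and \emph{smooth} if it is perfect as a bimodule. Following Orlov \cite{Orl16}, it is \emph{regular} if $\Perf(A)$ has a strong generator. Smooth dg algebras are regular, and inseparable field extensions show that the converse needs a perfect base field. Over a perfect field, the converse is known for proper schemes \cite{Orl16}, for finite dimensional dg algebras \cite{Orl20}, and for proper connective dg algebras \cite{RS22}. This suggests that a regular proper dg algebra over a perfect field should be smooth. Equivalently, tensor products of regular proper dg algebras should be regular.

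Our main result shows that this fails in every positive characteristic, and determines exactly how it fails for a family of examples.

\begin{theorem}\label{thm:intro}
Over any field of positive characteristic there are proper dg algebras $A_n$, for $n\in\ZZ\setminus\{0\}$, with $A_{-n}=A_n^{\op}$ and the following property. For any $r\geq 1$ and any nonzero integers $n_1,\dots,n_r$, the following are equivalent:
\begin{enumerate}
\item $A_{n_1}\otimes\dots\otimes A_{n_r}$ is regular,
\item $\sum_{i\in S}n_i\neq 0$ for every nonempty $S\subseteq\{1,\dots,r\}$.
\end{enumerate}
\end{theorem}

This is proved as Theorem~\ref{thm:main}. It shows that the expected statement cannot be repaired by imposing regularity on field extensions and tensor powers. It also shows that the regularity of a tensor product cannot be tested on a bounded number of factors.

\begin{corollary}\label{cor:intro}
Let $p$ be a prime.
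\begin{enumerate}
\item There is a proper dg algebra over $\FF_p$ which is not smooth, but all of whose tensor powers are regular over every extension field of $\FF_p$.
\item For every $r\geq1$, there are $r+1$ proper dg algebras over $\overline{\FF}_p$ whose tensor product is not regular, although the tensor product of any proper subfamily is regular.
\end{enumerate}
\end{corollary}

Over $\overline{\FF}_p$, each regular product in Theorem~\ref{thm:intro} passes all three of the tests above. Its perfect complexes have a strong generator and a bounded $t$-structure, and every module with finite dimensional cohomology is perfect. Thus the three tests together do not imply smoothness. Our construction uses the characteristic in an essential way, and we do not settle the question in characteristic zero.

The starting point is the behavior of wild quotient stacks.

\begin{example}
Let $G=\ZZ/p$ act on a smooth projective variety $Y$ over $\overline{\FF}_p$. The compact objects on $[Y/G]$ are the perfect modules over a proper dg algebra. If $G$ fixes a point, then the skyscraper sheaf at that point is perfect on $[Y/G]$ but not compact, and the dg algebra is not regular. Compare \cite[Example 3.9]{DLMP}.
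\end{example}

We let $G$ act instead by Fourier--Mukai transforms on a power of an ordinary elliptic curve. The induced action on endofunctors is geometric and has a fixed point, and this prevents smoothness. On the other hand, we prove that no object of the category itself behaves like a fixed point. Such an object would produce, for every $N$, an orbit of stable objects under the symmetric group $S_N$ whose total mass is at most exponential in $N$ (Proposition~\ref{prop:wild}). A Lefschetz formula shows that every such orbit has mass at least $(N!)^{1/4}$, up to an exponential factor (Proposition~\ref{prop:factorial}).

Several ingredients are due to others. The twisted convolution we use comes from Polishchuk's Heisenberg groupoid and Weil representation \cite{Pol96,Pol02}, and the equivalence $\Theta$ in Lemma~\ref{lem:convolution} is a form of one used by Orlov \cite{Orl02}. Our actions are categorical versions of the asymmetric orbifolds of Narain, Sarmadi and Vafa \cite{NSV}. We rely on Liu's construction of stability conditions on products \cite{Liu}, and on the results of Fu, Li and Zhao \cite{FLZ} and of Li, Macr\`i, Perry, Stellari and Zhao \cite{LMPSZ} on their rigidity.

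\section{Preliminaries}

Fix a prime $p$ and put $k=\overline{\FF}_p$. Varieties are over $k$ unless stated otherwise. For a smooth projective variety $Y$, we write $D(Y)$ for the dg category of perfect complexes. All functors are derived, and $V|_y$ is the derived fiber of $V$ at $y$. We identify dg functors $D(Y)\to D(Y')$ with their kernels \cite{Toe07}, and write $\Phi_R$ for the functor with kernel $R$. In particular, an isomorphism of functors always means an isomorphism of kernels.

\subsection{Generation}

For an object $T$ of a triangulated category, $\langle T\rangle_e$ consists of the objects built from $T$ by finite sums, shifts, summands and at most $e-1$ cones. We call $T$ a \textbf{strong generator} if some $\langle T\rangle_e$ is the whole category. The category $D(Y)$ has a strong generator which is a sum of line bundles, and external products of generators are generators \cite{BvdB,Orl09}. Smooth dg algebras are regular \cite[Proposition 3.24]{Orl16}. Over a regular proper dg algebra, every module with finite dimensional cohomology is perfect; see \cite[Theorem 1.3]{BvdB} and \cite[\S3]{Orl16}.

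\begin{lemma}\label{lem:fields}
Let $B$ be a proper dg algebra over $\FF_p$, and let $\FF$ be an extension field. Whether $B_\FF$ is regular does not depend on $\FF$.
\end{lemma}

\begin{proof}
For $M\in\Perf(B_\FF)$, put $M_0=M$ and $M_{i+1}=\operatorname{cone}(M_i\otimes_\FF B_\FF\to M_i)$. These modules are perfect because $B$ is proper. Each map $M_i\to M_{i+1}$ vanishes on cohomology, and the fiber of the composite $\gamma_M\colon M\to M_e$ lies in $\langle B_\FF\rangle_e$. By the ghost lemma, $M\in\langle B_\FF\rangle_e$ if, and only if, $\gamma_M=0$.

The formation of $\gamma_M$ commutes with base change, so the equality $\Perf(B_\FF)=\langle B_\FF\rangle_e$ descends to subfields. It ascends from $\FF_p$ to $k$, since every perfect $B_k$-module is a summand of one extended from $\FF_p$. Finally, suppose it holds over $k$, and let $M\in\Perf(B_\FF)$. Spread $M$ out over a finitely generated subring $R\subseteq\FF$. After inverting an element of $R$, the perfect $R$-complex $\RHom(M,M_e)$ has free cohomology. The class $\gamma_M$ vanishes at every $k$-point of the domain $R$, so it is zero.
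\end{proof}

\subsection{Group actions}

Let a finite group $H$ act on $\cC=D(Y)$. Actions are homotopy coherent, and $\cC^H$ denotes the category of homotopy fixed points. For an action coming from $Y$, this is $\Perf([Y/H])$. Induction $\Ind$ is both left and right adjoint to restriction, and equivariant functors commute with both. For $M,M'\in\cC^H$, the notation $\RHom(M,M')$ refers to the complex of morphisms in $\cC$, with its action of $H$. Thus
\[
\Hom_{\cC^H}(M,M'[j])=H^j(H,\RHom(M,M')).
\]
A bounded $t$-structure on $\cC$ which is preserved by $H$ induces one on $\cC^H$.

Call an object $V$ \textbf{simple} if $\Hom(V,V)=k$ and $\Hom(V,V[j])=0$ for $j<0$. A functor is simple if its kernel is. Equivalences are simple, and simplicity is preserved by external products and by composition with equivalences.

\begin{lemma}\label{lem:equivariance}
Let $H$ be a finite group.
\begin{enumerate}
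\item Let $V$ be a simple object, or a simple functor between categories with $H$-action, whose isomorphism class is fixed by $H$. The obstruction to an equivariant structure on $V$ lies in $H^2(H,k^\times)$, and any two such structures differ by a character. In particular, one exists if $H$ is cyclic, and exactly one exists if $H$ is a $p$-group.
\item If $H$ is a $p$-group, then any homomorphism from $H$ to the group of isomorphism classes of autoequivalences of $D(Y)$ lifts to an action, uniquely up to equivalence. The same holds for geometrically connected $Y$ over $\FF_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component of $V$ in the space of objects is a $K(k^\times,1)$, and $H$ acts trivially on its fundamental group. Obstruction theory gives (1). The components of the space of autoequivalences have the same form, so existence and uniqueness in (2) are governed by $H^3(H,k^\times)$ and $H^2(H,k^\times)$. The higher cohomology of a $p$-group with coefficients in $k^\times$ or $\FF_p^\times$ vanishes, because the $p$-th power map is bijective on these groups.
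\end{proof}

For the rest of this subsection, $H$ is an elementary abelian $p$-group. We recall some facts from \cite[Chapters 4 and 5]{Ben}. Let $U$ be a complex of $kH$-modules with finite dimensional total cohomology. Then $H^*(H,U)$ is finitely generated over $H^*(H,k)$, and it is bounded exactly when $U$ is perfect. Identify $H\otimes k$ with $J/J^2$, where $J$ is the radical of $kH$. Any $\alpha\in J\setminus J^2$ generates a subalgebra $k[\alpha]\cong k[t]/(t^p)$. The \textbf{rank variety} $\mathcal{V}(U)\subseteq H\otimes k$ consists of $0$ and the classes of those $\alpha$ for which $U$ is not perfect over $k[\alpha]$. It is zero exactly when $U$ is perfect, and
\begin{equation}\label{eq:rank}
\mathcal{V}(U\otimes U')=\mathcal{V}(U)\cap\mathcal{V}(U'),\qquad
\mathcal{V}(U|_{H'})=\mathcal{V}(U)\cap(H'\otimes k)
\end{equation}
for subgroups $H'\subseteq H$.

Call $M\in\cC^H$ \textbf{homologically finite} if $\RHom(M,M)$ is perfect over $kH$. By finite generation, this holds exactly when $H^j(H,k)$ acts as zero on $M$ for $j\gg0$. In that case $\RHom(M,M')$ and $\RHom(M',M)$ are perfect for all $M'$. Hence homologically finite objects form a thick subcategory, and they are preserved by equivariant functors, restriction and induction.

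\begin{lemma}\label{lem:trivialfactor}
Let $H$ act trivially on $D(Y')$. All objects of $\cC^H$ are homologically finite if, and only if, all objects of $(\cC\otimes D(Y'))^H$ are.
\end{lemma}

\begin{proof}
The diagonal of $Y'$ lies in the thick subcategory generated by an external product $T\boxtimes T$. So any $M\in(\cC\otimes D(Y'))^H$ lies in the thick subcategory generated by $\operatorname{pr}_{1*}(M\otimes\operatorname{pr}_2^*T)\boxtimes T$. This gives one implication. For the other, any $M\in\cC^H$ is a summand of $\operatorname{pr}_{1*}(M\boxtimes\cO_{Y'})$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $Y$ be an abelian variety of dimension $n>0$, and suppose $H$ preserves a bounded $t$-structure on $\cC=D(Y)$. Let $T$ be a strong generator of $\cC$, and put $B=\REnd_{\cC^H}(\Ind T)$. Then $B$ is proper. It is regular if, and only if, every object of $\cC^H$ is homologically finite, and in that case $\Perf(B)\simeq\cC^H$.
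\end{lemma}

\begin{proof}
For $M\in\cC^H$, the $B$-module of morphisms from $\Ind T$ to $M$ has underlying complex $\RHom(T,M)$. Its cohomology is finite dimensional, and vanishes only if $M=0$. In particular, $B$ is proper. If $B$ is regular, then this module is perfect. So there is an $M'$ in the thick subcategory generated by $\Ind T$, and a map $M'\to M$ inducing an isomorphism of modules. This map is an isomorphism, and $M$ is homologically finite.

Conversely, suppose all objects are homologically finite. If $M',M''$ lie in the heart of $\cC^H$, then $\RHom(M',M'')$ is perfect over $kH$, with cohomology in degrees $[0,n]$ by Serre duality. Now filter any $M\in\cC^H$ by its truncations $\tau^{\leq i}M$, and write $M^i$ for its cohomology objects. The unit $k\to\RHom(M,M)$ factors equivariantly through the complex $U$ of filtered endomorphisms. This complex is an iterated extension of the complexes $\RHom(M^i,M^j)[i-j]$ with $j\leq i$. Thus $U$ is perfect with cohomology in degrees $\leq n$, so it is represented by a bounded complex of free $kH$-modules in degrees $\leq n$. Therefore $H^j(H,U)=0$ for $j>n$, and $H^{>n}(H,k)$ acts as zero on \emph{every} object of $\cC^H$.

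Choose $u_1,\dots,u_r\in H^2(H,k)$ such that $H^*(H,k)$ is finite over $k[u_1,\dots,u_r]$. The Koszul object $L=\bigotimes_i\operatorname{fib}(u_i^n\colon k\to k[2n])$ is perfect over $kH$, say $L\in\langle kH\rangle_e$. By the previous paragraph, each $M$ is a summand of $M\otimes L$. Hence $M\in\langle M\otimes kH\rangle_e$, and $M\otimes kH$ is induced from $\cC$. If $\cC=\langle T\rangle_{e'}$, it follows that $\cC^H=\langle\Ind T\rangle_{ee'}$. As $\cC^H$ is idempotent complete, it is equivalent to $\Perf(B)$.
\end{proof}

\subsection{Stability conditions}

We use stability conditions $(Z,\mathcal{P})$ in the sense of \cite{Bri}. All of ours are numerical, and the image of $Z$ is a lattice in an imaginary quadratic field. The support property with respect to this lattice is automatic, the heart $\mathcal{P}(0,1]$ is Noetherian, and each $\mathcal{P}(\phi)$ has finite length. Stable objects are simple. The \textbf{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors. Its \textbf{mass} is the sum of $|Z(F)|$ over its stable factors $F$, counted with multiplicity. Mass is additive on direct sums and subadditive on triangles \cite[\S3]{Ike}.

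\begin{theorem}\label{thm:known}
Let $E$ be an elliptic curve, let $Y=E^m$, and let $(Z,\mathcal{P})$ be a stability condition on $D(Y)$ as above.
\begin{enumerate}
\item The skyscraper sheaves are stable of a common phase, and $(Z,\mathcal{P})$ is determined by $Z$ and this phase \textup{(\cite{FLZ}, \cite[Theorem 1.1]{LMPSZ})}.
\item Suppose $Z$ has values in $\QQ(i)$. For $V\in D(Y\times E)$, write $Z(\operatorname{pr}_{1*}(V\otimes\cO_E(n\cdot0)))=Z_0(V)+nZ_1(V)$. For positive rational numbers $s,t$, there is a stability condition on $D(Y\times E)$ with central charge
\[
\operatorname{Re}Z_0+s\operatorname{Im}Z_1+i(\operatorname{Im}Z_0-t\operatorname{Re}Z_1)
\]
\textup{(\cite[Theorem 1.1 and \S4]{Liu})}.
\item For any isogeny $f\colon Y'\to Y$, there is a stability condition on $D(Y')$ with central charge $Z\circ f_*$ \textup{(\cite[Corollary 2.2.2]{Pol07})}.
\end{enumerate}
\end{theorem}

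The result cited in (3) requires that tensoring with $f_*\cO_{Y'}$ does not lower phases. This holds because $f_*\cO_{Y'}$ is an iterated extension of line bundles in $\Pic^0(Y)$, and these preserve $\mathcal{P}$ by \cite[Theorem 3.5.1]{Pol07}.

\section{Twisted convolution}

Fix an ordinary elliptic curve $E$ over $\FF_p$, with Frobenius endomorphism $\pi$. Put $\Lambda=\ZZ[\pi]$ and $K=\QQ(\pi)$. Embed $K$ in $\CC$ so that $\pi-\bar\pi=i\sqrt d$ with $d>0$. We also write $E$ for the base change to $k$.

\subsection{Definite pairs}

Let $P_E$ be the Poincar\'e bundle on $E\times E$ attached to $\cO_E(0)$. For $Y=E^m$ and a matrix $\psi\in M_m(\Lambda)$, define a line bundle on $Y\times Y$ by
\[
P(x,y)=P_\psi(x,y)=\bigotimes_j P_E(x_j,(\psi y)_j).
\]
Here and below, arguments indicate pullbacks. The bundle $P$ is multiplicative in each variable. Writing $\psi^*$ for the conjugate transpose, we have $P_\psi(y,x)\cong P_{\psi^*}(x,y)$ and $P_\psi(Ux,Uy)\cong P_{U^*\psi U}(x,y)$. Put $Q(x)=P(x,x)$.

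\begin{definition}
We call $(Y,\psi)$ a \textbf{definite pair} if $m>0$ is even, $\psi-\psi^*\in GL_m(\Lambda)$, and the Hermitian matrix $(\psi-\psi^*)/i$ is positive definite. An automorphism of the pair is a matrix $U\in GL_m(\Lambda)$ with $U^*\psi U=\psi$.
\end{definition}

Products of definite pairs are definite pairs. Fix a definite pair, and let $\mu\colon Y\times Y\to Y$ be the addition. Define
\[
V*V'=\mu_*\big((V\boxtimes V')\otimes P\big).
\]
This product is associative up to an isomorphism of functors, has unit $\one=k(0)$, and is compatible with external products. We will not need any higher coherence. An invertible object $a$ \textbf{implements} an automorphism $U$ of the pair if the functors $a*(-)*a^{-1}$ and $U_*$ are isomorphic.

Put $V^\dagger=(-1)^*V^\vee\otimes Q$. Base change gives functorial isomorphisms
\[
(V^\dagger*V')|_0\cong\RHom(V,V'),\qquad (V*V')|_0\cong(V'*V)|_0.
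\]
The first characterizes $V^\dagger$. It follows that, for invertible $a$ and $b$,
\begin{equation}\label{eq:dagger}
(a*V*b^{-1})^\dagger\cong b*V^\dagger*a^{-1}.
\end{equation}

\begin{lemma}\label{lem:convolution}
Let $(Y,\psi)$ be a definite pair of dimension $m$.
\begin{enumerate}
\item There is an autoequivalence $\Theta$ of $D(Y\times Y)$ such that $\Theta(F'\boxtimes F)$ is the kernel of $F'*(-)*F$, functorially in $F'$ and $F$.
\item Let $\iota(x)=(x,-x)$ and $\sigma=\iota_*Q[m/2]\in D(Y\times Y)$. Then $\sigma*\sigma\cong\one$, and $\sigma$ implements the exchange $t$ of the two factors.
\item An invertible object which implements the identity is a shift of $\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\int_x$ for pushforward along the variable $x$. The bundle $P(x,v)P(v,x)^{-1}$ is $P_{\psi-\psi^*}(x,v)$, which is a Poincar\'e bundle for $Y$ because $\psi-\psi^*$ is invertible.

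(1) With $y=z-v-x$, the required functor is
\[
\Theta(R)(v,z)=\int_x R(x,y)P(x,y)\cdot P(x,v)P(v,x)^{-1}\cdot P(v,z-v).
\]
It is a composite of changes of coordinates, twists by line bundles, and the Fourier--Mukai equivalence \cite{Muk} in the variable $x$ with $x+y$ held fixed.

(2) Omitting the shift by $m/2$, we have
\begin{align*}
(\sigma*R)(z,z')&=\int_x R(z-x,z'+x)P(x,z-z'-x),\\
(t_*R*\sigma)(z,z')&=\int_y R(z'+y,z-y)P(z-z'-y,y).
\end{align*}
These agree under the substitution $y=z-z'-x$. Taking $R=\sigma$ in the first formula, we see that $\sigma*\sigma$ is the pushforward along $\iota$ of $Q(z)\int_xP(x,z)P(z,x)^{-1}[m]\cong k(0)$.

(3) Let $a$ be such an object. The isomorphisms $a*k(x)\cong k(x)*a$ show that $a$ is invariant under tensoring with $\Pic^0(Y)$, so it has finite support. It is simple because it is invertible. Hence $a\cong k(y)[j]$ for some $y$ and $j$. Now $a*\cO_Y\cong\cO_Y*a$ gives $(\psi-\psi^*)y=0$, so $y=0$.
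\end{proof}

\subsection{The central charge}

We use \'etale cohomology at an auxiliary prime different from $p$. We extend scalars to $\CC$ and trivialize Tate twists. Choose a basis $\xi,\bar\xi$ of $H^1(E)$ on which $\pi$ acts by $\pi,\bar\pi$, and such that $\xi\bar\xi$ is the class of a point. For a variable $x$ in $E^m$, let $x_j,\bar x_j$ denote the resulting classes. They generate $H^*(E^m)$ as an exterior algebra.

Give $x_j$ \textbf{weight} $1$ and $\bar x_j$ weight $-1$. \emph{Every algebraic class has weight zero.} Indeed, such a class is fixed by a power of the Tate-twisted Frobenius, whereas $\pi/\bar\pi$ is not a root of unity because $E$ is ordinary.

We have $c_1(P)=\beta(x,y)+\beta'(x,y)$, where
\[
\beta(x,y)=\sum_{j,l}\psi_{jl}\,y_l\bar x_j,\qquad \beta'(x,y)=\sum_{j,l}\bar\psi_{jl}\,x_j\bar y_l.
\]
Put $\eta(\psi)=\beta(x,x)$, so that $\eta(\psi^*)=\beta'(x,x)$. The map $\eta$ is $K$-linear, and sends Hermitian matrices over $\Lambda$ to classes of line bundles. For $v\in H^*(Y)$, define
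\[
Z(v)=\int_Y v\,e^{-\eta(\psi)},\qquad Z'(v)=\int_Y v\,e^{-\eta(\psi^*)}.
\]
For an object $V$, we write $Z(V)=Z(\ch V)$. Then $Z(V)\in K$, and $Z'(V)$ is its complex conjugate. The function $Z$ is multiplicative on external products. Convolution extends to cohomology by Grothendieck--Riemann--Roch.

\begin{lemma}\label{lem:charge}
Let $(Y,\psi)$ be a definite pair of dimension $m$.
\begin{enumerate}
\item $Z(V*V')=Z(V)Z(V')$ and $Z(V^\dagger)=\overline{Z(V)}$ for all $V,V'\in D(Y)$.
\item There is an integer $\delta>0$ with $\delta^NZ(V)\in\Lambda$ for all $N$ and all $V\in D(Y^N)$.
\item Put $\omega(z)=z_1\cdots z_m$ and $\bar\omega(z)=\bar z_1\cdots\bar z_m$. For even classes $v,v'\in H^*(Y)$,
\[
\int_{Y\times Y}\big(\ch(\sigma)*(v\boxtimes v')\big)\cdot(\omega\boxtimes\bar\omega)=\pm Z'(v)Z(v').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $Z(V*V')$ is the integral over $(x,y)\in Y\times Y$ of
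\[
\big(\ch(V)e^{-\eta(\psi)}\boxtimes\ch(V')e^{-\eta(\psi)}\big)\cdot e^{\beta'(x,y)-\beta(y,x)}.
\]
The first factor has weight zero in $x$, and the last exponent has weight one in $x$. So only the constant term of the last exponential contributes. For the second formula, use $c_1(Q)=\eta(\psi)+\eta(\psi^*)$ to get $Z(V^\dagger)=\int\ch(V^\vee)e^{\eta(\psi^*)}=(-1)^mZ'(V)$.

(2) By polynomial interpolation, $e^{-\eta(\psi)}=\sum_jc_j\ch(L_j)$ for finitely many line bundles $L_j$ and elements $c_j\in K$. On $Y^N$ we obtain
\[
Z(V)=\sum c_{j_1}\cdots c_{j_N}\,\chi\big(V\otimes(L_{j_1}\boxtimes\dots\boxtimes L_{j_N})\big).
\]
Choose $\delta$ with $\delta c_j\in\Lambda$ for all $j$.

(3) Up to sign, the left side is the integral over $(x,y,y')\in Y^3$ of
\[
v(y)\,v'(y')\,e^{(\beta+\beta')(x,\,x+y-y')}\,\omega(x+y)\,\bar\omega(y'-x).
\]
The last two factors allow the substitutions $x_j=-y_j$ and $\bar x_j=\bar y'_j$ in the exponent, which becomes $-\beta(y',y')-\beta'(y,y)$. The integral of the last two factors over $x$ is $\pm1$.
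\end{proof}

The next result is where definiteness is used.

\begin{proposition}\label{prop:stability}
Let $(Y,\psi)$ be a definite pair. There is a unique stability condition $(Z,\mathcal{P})$ on $D(Y)$ for which skyscraper sheaves have phase zero. It has the following properties.
\begin{enumerate}
\item If $a*a\cong\one$, then $a*(-)$ and $(-)*a$ preserve $Z$ and each $\mathcal{P}(\phi)$.
\item For each $V\in D(Y)$ there is a constant $c$ with $\mass(V^{\boxtimes N})\leq c^N$ for all $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness is Theorem~\ref{thm:known}(1). For existence, first consider a diagonal matrix with entries $i\sqrt d\,y_j$, where $y_j\in\QQ_{>0}$, in place of $\psi$. For $m=1$, use a shift of slope stability. To add a factor with entry $i\sqrt d\,y$, divide the imaginary part of the central charge by $\sqrt d$, apply Theorem~\ref{thm:known}(2) with $s=dy$ and $t=y$, and undo the rescaling. The result has central charge $Z_0-i\sqrt d\,yZ_1$, as required.

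In general, choose $U\in2M_m(\Lambda)$ with $\det U\neq0$ such that $U^*(\psi-\psi^*)U$ is diagonal. Then $U^*\psi U$ is the sum of a diagonal matrix as above and a Hermitian matrix over $\Lambda$. Twisting by a line bundle gives a stability condition for $U^*\psi U$. Let $f\colon E^m\to Y$ be the isogeny defined by $U$. The Fourier--Mukai transform exchanges $f^*$ with pushforward along the dual isogeny \cite{Muk}. So Theorem~\ref{thm:known}(3) gives a stability condition on $D(Y)$ with central charge
\[
V\mapsto\int\ch(f^*V)\,e^{-\eta(U^*\psi U)}=\deg(f)Z(V).
\]
Rescale it and apply an even shift to normalize the phase of skyscraper sheaves.

(1) By Lemma~\ref{lem:charge}, $Z(a)=\pm1$, and convolution with $a$ on either side multiplies $Z$ by this sign. By uniqueness, it sends $\mathcal{P}(\phi)$ to $\mathcal{P}(\phi+j)$ for a fixed integer $j$. It is an involution, so $j=0$ and $Z(a)=1$.

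(2) Every line bundle is carried to a shifted skyscraper sheaf by an autoequivalence, so it is stable by Theorem~\ref{thm:known}(1). Write $V$ as a summand of an iterated extension of shifted line bundles $L_1,\dots,L_e$. Then $\mass(V^{\boxtimes N})\leq(\sum_j|Z(L_j)|)^N$.
\end{proof}

From now on, stability refers to Proposition~\ref{prop:stability}. If a product of involutions implements the identity, then it has phase zero, so it is isomorphic to $\one$ by Lemma~\ref{lem:convolution}(3).

For $s\in S_N$, write $s$ as a product of transpositions, and let $\sigma_s\in D(Y^N)$ be the product of the corresponding copies of $\sigma$. It implements $s$. By the last remark, it does not depend on the factorization, and
\[
\sigma_s*\sigma_{s'}\cong\sigma_{ss'},\qquad s'_*\sigma_s\cong\sigma_{s's{s'}^{-1}}.
\]
Thus $F\mapsto\sigma_s*F$ is an action of $S_N$ on the isomorphism classes of stable objects of $D(Y^N)$, and it preserves $Z$. It differs from the action by permutation of the factors. In a shortest factorization of $s$, the transpositions form a forest, so addition embeds the product of their supports in $Y^N$. Hence \emph{$\sigma_s$ is a shifted line bundle on an abelian subvariety.}

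\begin{lemma}\label{lem:existence}
There are a definite pair $(X,\psi)$, an automorphism $w$ of it with $1+w+\dots+w^{p-1}=0$, and an object $g\in D(X)$ defined over $\FF_p$, such that $g$ is a product of two involutions, $g$ implements $w$, and $g^{*p}\cong\one$.
\end{lemma}

\begin{proof}
By the four squares theorem, there is $C\in M_4(\ZZ)$ with $CC^T=C^TC=d-1$. Put
\[
\psi_1=\begin{pmatrix}\pi&C\\0&\pi\end{pmatrix},\qquad J=\begin{pmatrix}0&C\\-C^T&0\end{pmatrix}.
\]
Then $\psi_1-\psi_1^*=i\sqrt d+J$ and $(i\sqrt d+J)(i\sqrt d-J)=-1$. The eigenvalues of $(\psi_1-\psi_1^*)/i$ are $\sqrt d\pm\sqrt{d-1}$. So $(E^8,\psi_1)$ is a definite pair.

Choose $a,b\in\FF_p$ with $a^2+b^2=-1$. The vectors $(1,0,a,b)$ and $(0,1,-b,a)$ span a self-dual subspace of the discriminant group $\FF_p^4$ of four copies of the root lattice $\mathsf{A}_{p-1}$. Let $S$ be a Gram matrix of the corresponding positive definite unimodular overlattice. A $p$-cycle, acting on all four copies, is trivial on the discriminant group. It therefore defines an isometry $w_1$ of the overlattice with $1+w_1+\dots+w_1^{p-1}=0$. We obtain a definite pair $(X_0,\psi_1\otimes S)$ with an automorphism $w_0=1\otimes w_1$.

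Put $X=X_0\times X_0$ and $g=((w_0\times1)_*\sigma)*\sigma$. This is a product of two involutions, and it implements $(w_0\times1)t(w_0\times1)^{-1}t=w_0\times w_0^{-1}=:w$. Finally, $g^{*p}$ implements the identity, so it is isomorphic to $\one$.
\end{proof}

\section{Orbits of stable objects}

The goal of this section is a lower bound for the orbits of $S_N$ on stable objects. We begin with an equivariant form of the fact that $\sigma_s$ commutes with external powers.

Let $(Y,\psi)$ be a definite pair. Suppose $a$ and $b$ implement automorphisms $\lambda$ and $\rho$. By Lemma~\ref{lem:convolution}(1), there is a functorial isomorphism
\begin{equation}\label{eq:intertwine}
\Theta\big((b*F'*a^{-1})\boxtimes(a*F*b^{-1})\big)\cong(\lambda\times\rho)_*\Theta(F'\boxtimes F).
\end{equation}
For a simple object $F$, put $\cK_F=\Theta(F^\dagger\boxtimes F)$. It is simple, and
\[
\Phi_{\cK_F}(\one)=F^\dagger*F,\qquad \cK_F|_{(0,0)}\cong\RHom(F,F).
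\]
If $a*F*b^{-1}\cong F$, then \eqref{eq:dagger} and \eqref{eq:intertwine} show that $\lambda\times\rho$ fixes the isomorphism class of $\cK_F$.

\begin{lemma}\label{lem:swap}
Let $H$ be a cyclic group or a $p$-group. Suppose it acts on $Y\times Y$ by maps $\lambda_h\times\rho_h$, where $\lambda_h$ and $\rho_h$ are implemented by invertible objects. Suppose $\cK=\cK_F$ is given an equivariant structure, and put $W=\Phi_\cK(\one)$. Then, for $s\in S_N$, the object $\sigma_s$ and the functor $\sigma_s*(-)$ admit equivariant structures for the diagonal actions through $\lambda$ and $\rho$ respectively, and
\[
\Phi_{\cK^{\boxtimes N}}(\sigma_s)\cong\sigma_s*W^{\boxtimes N}
\]
equivariantly, up to a character of $H$.
\end{lemma}

\begin{proof}
Diagonal automorphisms of the pair fix $\sigma_s$ up to isomorphism, so the first claim follows from Lemma~\ref{lem:equivariance}. Consider the autoequivalence $\Sigma=\Theta\circ(s^{-1}\times1)_*\circ\Theta^{-1}$ of $D(Y^N\times Y^N)$. Since $\sigma_s$ implements $s$, the functors
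\begin{equation}\label{eq:twofunctors}
R\mapsto\Phi_R(\sigma_s)\qquad\text{and}\qquad R\mapsto\sigma_s*\Phi_{\Sigma R}(\one)
\end{equation}
are isomorphic. They are simple, because they differ by equivalences from the convolution functor, whose kernel is a line bundle on the graph of addition.

The diagonal actions are implemented by external powers, which are invariant under $s_*$. So \eqref{eq:intertwine} shows that $\Sigma$ commutes with $H$ up to isomorphism, and $\Sigma$ admits an equivariant structure. Both functors in \eqref{eq:twofunctors} are now equivariant, and by Lemma~\ref{lem:equivariance} they agree up to a character. Moreover, $\Sigma(\cK^{\boxtimes N})\cong\cK^{\boxtimes N}$, and since this object is simple, the isomorphism is equivariant up to a character. Evaluate \eqref{eq:twofunctors} at $R=\cK^{\boxtimes N}$.
\end{proof}

\begin{proposition}\label{prop:factorial}
Let $(Y,\psi)$ be a definite pair, and let $\delta$ be as in Lemma~\ref{lem:charge}. If $F\in D(Y^N)$ is stable and $\Omega$ is its orbit under $S_N$, then
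\[
\big(|\Omega|\cdot|Z(F)|\big)^4\geq\frac{N!}{(p\delta^2)^N}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq S_N$ be the stabilizer of $F$, and let $H\subseteq\Gamma$ be a subgroup of order prime to $p$. We claim that
\begin{equation}\label{eq:divisible}
\delta^{2N}|Z(F)|^4\in|H|\cdot\ZZ.
\end{equation}
This implies the proposition. Indeed, $Z(F)\neq0$, and applying the claim to Sylow subgroups shows that the prime-to-$p$ part of $|\Gamma|$ is at most $\delta^{2N}|Z(F)|^4$. The $p$-part is at most $p^N$, and $N!=|\Omega||\Gamma|\leq|\Omega|^4|\Gamma|$.

To prove the claim, put $Y'=Y^N$ and $n=\dim Y'$. Let $H$ act on $Y'\times Y'$ by permutations on the first copy and trivially on the second. It fixes the isomorphism class of $\cK=\cK_F$. The invariant functor $R\mapsto H^0(R|_{(0,0)})$ sends $\cK$ to a line and induces an isomorphism on automorphism groups. So the obstruction in Lemma~\ref{lem:equivariance} vanishes, and we may choose an equivariant structure on $\cK$. Then $W=F^\dagger*F$ has an action of $H$, and decomposes as $\bigoplus_\varrho\varrho\otimes W_\varrho$ over the irreducible representations. Write $\theta_\varrho$ for the Brauer character of $\varrho$, and put
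\[
\ch_h(W)=\sum_\varrho\theta_\varrho(h)\ch(W_\varrho).
\]
We use the same notation for any equivariant complex on a variety on which $h$ acts trivially.

Let $h\neq1$. Apply Lemma~\ref{lem:swap} to the pair $Y'$, the group $\langle h\rangle$, and the transposition of two factors. Up to a root of unity, we get
\begin{equation}\label{eq:trace}
\ch_h\big(\Phi_{\cK\boxtimes\cK}(\sigma)\big)=\ch(\sigma)*\big(\ch_h(W)\boxtimes\ch_h(W)\big).
\end{equation}
The fixed locus $Y_h\subseteq Y'$ of $h$ is a power of $E$ of dimension $n'<n$. Tensor equivariant $K$-theory with $\CC$ over the representation ring, along evaluation at $h$. By the concentration theorem \cite[Th\'eor\`eme 2.1]{Tho}, pushforward from the fixed locus then becomes bijective. In particular, the class of $\sigma$ comes from $Y_h\times Y_h$. The projection formula and Grothendieck--Riemann--Roch show that the left side of \eqref{eq:trace} lies in the image of the correspondence $\nu\boxtimes\nu$, where
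\[
\nu=\ch_h(\cK|_{Y_h\times Y'})\in H^*(Y_h)\otimes H^*(Y').
\]
The class $\nu$ is a linear combination of algebraic classes, so it has total weight zero. The weights of $H^*(Y_h)$ lie in $[-n',n']$. Hence the left side of \eqref{eq:trace} has weights in $[-n',n']$ on each copy of $Y'$. Since $\omega$ has weight $n$, its pairing with $\omega\boxtimes\bar\omega$ vanishes. Lemma~\ref{lem:charge}(3) now gives
\[
Z(\ch_hW)\,Z'(\ch_hW)=0\qquad\text{for all }h\neq1.
\]
For $h=1$, this product equals $|Z(F)|^4$ by Lemma~\ref{lem:charge}(1). Averaging over $H$ and using orthogonality of characters, we find
\[
\frac{|Z(F)|^4}{|H|}=\sum_\varrho Z(W_\varrho)Z'(W_{\varrho^\vee})\in\delta^{-2N}\Lambda.
\]
The left side is rational, so \eqref{eq:divisible} follows.
\end{proof}

\section{Wild actions}

Fix $X$, $w$ and $g$ as in Lemma~\ref{lem:existence}. Throughout this section, $H$ is a nontrivial elementary abelian $p$-group, and a \textbf{linear form} is a homomorphism $H\to\ZZ/p$. For linear forms $\chi,\chi'$, let $D(\chi,\chi')$ be the category $D(X)$ with the action
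\[
h\cdot V=g^{\chi(h)}*V*g^{-\chi'(h)}
\]
provided by Lemma~\ref{lem:equivariance}. A tensor product of $e$ such categories is $D(X^e)$ with an action which preserves stability, by Proposition~\ref{prop:stability}.

For any category $\cC$ with an action of $H$, let $\underline{\cC}^H$ be the Verdier quotient of $\cC^H$ by the thick subcategory generated by objects induced from proper subgroups. Equivariant functors descend to these quotients. The first lemma concerns geometric actions. Its proof uses the standard localization argument for Farrell cohomology \cite[Chapter X]{Bro}.

\begin{lemma}\label{lem:localization}
Let $H$ act on $Y=X^e$ by $(w^{\chi_1(h)},\dots,w^{\chi_e(h)})$, where all $\chi_i$ are nonzero. Let $S\subseteq Y$ be the finite set of fixed points. Then every $V\in D(Y)^H$ is a retract of $\bigoplus_{x\in S}k(x)\otimes V|_x$ in $\underline{D(Y)}^H$.
\end{lemma}

\begin{proof}
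Give $S$ its reduced structure. By the projection formula, tensoring with an equivariant complex descends to the quotient. So it suffices to show that $\cO_Y\to\cO_S$ is a split monomorphism there. This map is a tensor product of maps pulled back from the factors. Pullback along the surjection $\chi_i$ sends objects induced from the trivial group to objects induced from $\ker\chi_i$. We may therefore assume that $Y=X$ and that $H=\ZZ/p$ is generated by $w$.

Let $u$ generate $H^2(H,k)$. Its cone is perfect over $kH$, so $u$ acts invertibly on the quotient. It suffices to prove that a power of $u$ kills the inclusion $I\to\cO_X$ of the ideal of $S$. The local equivariant $\Ext^j$ groups from $I$ to $\cO_X$ form coherent sheaves on $X/H$. Since $H$ acts freely outside $S$, these sheaves are supported on the image of $S$ for $j>\dim X$. The local-to-global spectral sequence and flat base change give
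\[
\Hom_{D(X)^H}(I,\cO_X[j])\cong\bigoplus_{x\in S}\Ext^j_{\widehat\cO_x\rtimes H}(\widehat{\mathfrak m}_x,\widehat\cO_x)\qquad\text{for }j\gg0.
\]
Translations by fixed points are equivariant, so we need only consider $x=0$.

As $X$ is ordinary, its formal group is a formal torus. The relation $1+w+\dots+w^{p-1}=0$ makes its character lattice a free module over $\ZZ_p[\zeta_p]$. Hence there is a free $\ZZ[\zeta_p]$-module $L$ such that $\widehat\cO_0$ is, equivariantly, the completion of $R=k[L]$ at its augmentation ideal $\mathfrak m$. By flat base change again, it suffices to show that a power of $u$ kills $\mathfrak m\to R$ over $R\rtimes H=k\Gamma$, where $\Gamma=L\rtimes H$.

The group $\Gamma$ acts properly and cocompactly on $L\otimes\mathbb{R}$, and freely outside a discrete set $S'$. The cellular chains of the pair $(L\otimes\mathbb{R},S')$ form a finite complex of finitely generated free $k\Gamma$-modules. So the augmentation $k[S']\to k$ has perfect fiber. The orbit of the origin gives a summand $R=k[\Gamma/H]$ of $k[S']$, and the composite $\mathfrak m\to R\to k[S']\to k$ is zero. Thus $\mathfrak m\to R$ factors through a perfect complex of $k\Gamma$-modules, on which $u$ is nilpotent.
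\end{proof}

The second lemma takes Tate cohomology with values in the heart of a stability condition.

\begin{lemma}\label{lem:tate}
Let $H$ act trivially on $D(Y)$, where $Y$ is a definite pair. Let $\alpha$ be an element of the radical of $kH$ whose class lies in $H'\otimes k$ for no proper subgroup $H'$. There is an additive functor $\widehat{\mathcal H}\colon\underline{D(Y)}^H\to\mathcal{P}(0,1]$ with the following properties.
\begin{enumerate}
\item It commutes with autoequivalences of $D(Y)$ which preserve $\mathcal{P}$.
\item $\mass(\widehat{\mathcal H}(V))\leq2\mass(V)$, where the right side refers to the underlying object.
\item If $\widehat{\mathcal H}(V)=0$, then $\RHom(\one,V)$ is perfect over $k[\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $V\in D(Y)^H$ as a $kH$-module in $D(Y)$. Let $C$ be the $2$-periodic minimal free resolution of $k$ over $k[\alpha]$, and let $C_{\leq n}$ consist of its first $n+1$ terms. Then $V_n=\RHom_{k[\alpha]}(C_{\leq n},V)\in D(Y)$ is an iterated extension of $V,V[-1],\dots,V[-n]$. Its $j$-th cohomology object for the heart $\mathcal{P}(0,1]$ is independent of $n$ once $n-j$ exceeds a constant depending on $V$. Call this object $\mathcal{H}^j(V)$. The triangle $C_{\leq1}\to C\to C[2]$ gives isomorphisms $\mathcal{H}^j(V)\cong\mathcal{H}^{j+2}(V)$ for $j\gg0$. Define
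\[
\widehat{\mathcal H}(V)=\mathcal{H}^{2j}(V)\oplus\mathcal{H}^{2j+1}(V)\qquad\text{for }j\gg0.
\]
This is a cohomological functor on $D(Y)^H$. If $H'$ has index $p$, then $kH=k[\alpha]\otimes kH'$. So an object induced from $H'$ has the form $k[\alpha]\otimes V'$ over $k[\alpha]$, and $\widehat{\mathcal H}$ kills it. Hence $\widehat{\mathcal H}$ descends to the quotient, and (1) is clear.

The cohomology of $V_n$ contains $n/2-O(1)$ copies of $\widehat{\mathcal H}(V)$, whereas $\mass(V_n)\leq(n+1)\mass(V)$. Letting $n$ grow proves (2).

For (3), choose $j_0$ with $\mathcal{H}^j(V)=0$ for $j>j_0$. Then $V'=\tau^{\leq j_0}V_n$ is independent of $n\gg0$, and the cone of $V'\to V_n$ lies in degrees $\geq n-O(1)$. Therefore
\[
\Ext^j_{k[\alpha]}(k,\RHom(\one,V))\cong\Hom(\one,V'[j])
\]
for all $j$, and the right side vanishes for $j\gg0$.
\end{proof}

We can now rule out objects which behave like fixed points.

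\begin{proposition}\label{prop:wild}
Let $\cC=\bigotimes_{i=1}^eD(\chi_i,\chi_i')$. Assume that every $\chi_i$ is nonzero and that some $\chi_i'$ is zero. Assume also that all objects of $\cC^{H'}$ are homologically finite for every proper subgroup $H'$. Then all objects of $\cC^H$ are homologically finite.
\end{proposition}

\begin{proof}
Write $Y=X^e=Y_1\times Y_2$, where $Y_2$ is the product of the factors with $\chi_i'=0$. The factor $Y_1$ may be a point. Put $\lambda_h=(w^{\chi_i(h)})_i$ and $\rho_h=(w^{\chi_i'(h)})_i$.

\emph{Step 1: reduction to a stable object.} Harder--Narasimhan filtrations lift to $\cC^H$, so it suffices to treat an irreducible object $M$ of the finite length category $\mathcal{P}(\phi)^H$. Let $F$ be a stable subobject of its underlying object in $\mathcal{P}(\phi)$, and let $H'$ be the stabilizer of the class of $F$. By Lemma~\ref{lem:equivariance}, $F$ is $H'$-equivariant. The nonzero $kH'$-module $\Hom(F,M)$ has nonzero invariants, which give a nonzero map $\Ind_{H'}^HF\to M$. The source is irreducible, since its underlying object is a sum of distinct stable objects permuted transitively. So this map is an isomorphism. If $H'\neq H$, then $M$ is homologically finite by assumption. We may thus assume that the underlying object of $M$ is $F$.

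Suppose for a contradiction that $\RHom(M,M)$ is not perfect. Choose $\alpha$ representing a nonzero point of its rank variety. By \eqref{eq:rank} and the assumption on subgroups, $\alpha$ satisfies the hypothesis of Lemma~\ref{lem:tate}.

\emph{Step 2: the kernel.} Let $H$ act on $Y\times Y$ by $\lambda\times\rho$. The functor $V\mapsto\Theta(F^\dagger\boxtimes V)$ is simple, and it commutes with $H$ up to isomorphism by \eqref{eq:intertwine}. So it is equivariant, and its value on $M$ is an equivariant structure on $\cK=\cK_F$. Composing this functor with restriction to $(0,0)$ gives an equivariant structure on the simple functor $\RHom(F,-)$. By uniqueness, it is the one on $\RHom(M,-)$. Thus $\cK|_{(0,0)}\cong\RHom(M,M)$ as complexes of $kH$-modules.

Put $Y'=Y\times Y_1$, and regard $\cK^{\boxtimes N}$ as the kernel of a functor
\[
\kappa_N\colon D(Y'^N)^H\to D(Y_2^N)^H.
\]
The action on $Y'^N$ is of the type in Lemma~\ref{lem:localization}, and the action on $Y_2^N$ is trivial. For $s\in S_N$, write $\sigma_s=\sigma_s'\boxtimes\sigma_s''$ on $Y_1^N\times Y_2^N$. Let
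\[
\varepsilon_s=\sigma_s\boxtimes(\sigma_s')^\vee\in D(Y'^N),
\]
with its unique equivariant structure. Put $R=\kappa_1(\one\boxtimes\one^\vee)$. Then $\RHom(\one,R^{\boxtimes N})$ is a shift of $\RHom(M,M)^{\otimes N}$. By \eqref{eq:rank} and Lemma~\ref{lem:tate}(3),
\begin{equation}\label{eq:nonzero}
\widehat{\mathcal H}(R^{\boxtimes N})\neq0\qquad\text{for all }N.
\end{equation}

We claim that there are equivariant isomorphisms
\begin{equation}\label{eq:key}
\kappa_N(\varepsilon_s)\cong\sigma_s''*R^{\boxtimes N}.
\end{equation}
Let $\Psi_s\colon D(Y^N)\to D(Y_2^N)$ be the functor $\operatorname{pr}_{2*}(\operatorname{pr}_1^*(\sigma_s')^\vee\otimes-)$. Since $\sigma_s'*(-)$ is an autoequivalence taking $\one$ to $\sigma_s'$, we have $\Psi_s(\sigma_s*-)\cong\sigma_s''*\Psi_{1}(-)$. These functors are simple, so the isomorphism is equivariant. With $W=\Phi_\cK(\one)$, Lemma~\ref{lem:swap} gives
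\[
\kappa_N(\varepsilon_s)=\Psi_s\Phi_{\cK^{\boxtimes N}}(\sigma_s)\cong\Psi_s(\sigma_s*W^{\boxtimes N})\cong\sigma_s''*\Psi_1(W^{\boxtimes N})=\sigma_s''*R^{\boxtimes N}.
\]

\emph{Step 3: counting.} Let $S\subseteq Y'$ be the reduced fixed locus. Each $\varepsilon_s$ is a shifted line bundle on an abelian subvariety, so its fibers have total dimension at most $2^{N\dim Y'}$. Conjugating $s$ changes $\varepsilon_s$ by a permutation of the factors, which commutes with $H$ and preserves $S^N$. Let $U_N$ be the sum of the complexes of $kH$-modules $\varepsilon_s|_x$, where $x$ runs over $S^N$ and $s$ runs over representatives of the conjugacy classes of $S_N$. There are at most $2^N$ classes. Hence the total dimension of $H^*(U_N)$ is at most exponential in $N$, and $\varepsilon_s|_x$ is a summand of $U_N$ for \emph{every} $s\in S_N$ and $x\in S^N$.

By Lemma~\ref{lem:localization}, every $\varepsilon_s$ is a retract of $\cO_S^{\boxtimes N}\otimes U_N$ in the quotient category. Apply $\kappa_N$ and $\widehat{\mathcal H}$, and use \eqref{eq:key}. We find that, for every $s$, the object $\sigma_s''*\widehat{\mathcal H}(R^{\boxtimes N})$ is a summand of
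\[
B_N=\widehat{\mathcal H}\big(\kappa_1(\cO_S)^{\boxtimes N}\otimes U_N\big).
\]
By Proposition~\ref{prop:stability}(2) and Lemma~\ref{lem:tate}(2), there is a constant $c$ with $\mass(B_N)\leq c^N$ for all $N$.

By \eqref{eq:nonzero}, we can choose a stable factor $F_N$ of $\widehat{\mathcal H}(R^{\boxtimes N})$. Every member of its orbit $\Omega_N$ is a stable factor of $B_N$, so $|\Omega_N|\cdot|Z(F_N)|\leq c^N$. Proposition~\ref{prop:factorial}, applied to the definite pair $Y_2$, now gives $N!\leq(p\delta^2c^4)^N$ for all $N$. This is impossible.
\end{proof}

\section{Characterization of the regular tensor products}

We need two ways of rearranging the categories $D(\chi,\chi')$.

\begin{lemma}\label{lem:exchange}
There are equivariant equivalences
\[
D(\chi,\chi')^{\op}\simeq D(\chi',\chi),\qquad D(\chi,0)\otimes D(0,\chi')\simeq D(\chi,\chi')\otimes D(0,0).
\]
\end{lemma}

\begin{proof}
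The first is $V\mapsto V^\dagger$; see \eqref{eq:dagger}. The second is $V\mapsto V*\sigma$ on $D(X\times X)$, which commutes with left convolutions and exchanges the right convolutions on the two factors. Both intertwine the actions up to isomorphism, so both are equivariant by Lemma~\ref{lem:equivariance}.
\end{proof}

For $n>0$, let $\cC_n=D(\mathrm{id},0)^{\otimes n}$ and $\cC_{-n}=D(0,\mathrm{id})^{\otimes n}$, with the diagonal actions of $\ZZ/p$. Choose a strong generator $T_n$ of $D(X^n)$ which is defined over $\FF_p$, and put
\[
A_n=\REnd_{\cC_n^{\ZZ/p}}(\Ind T_n),\qquad A_{-n}=A_n^{\op}.
\]
By Lemma~\ref{lem:exchange}, $A_{-n}$ is obtained in the same way from $\cC_{-n}$ and its generator $T_{-n}=T_n^\dagger$. The isomorphism $g^{*p}\cong\one$ descends to $\FF_p$, as the space of morphisms between these objects is a line. So Lemma~\ref{lem:equivariance}(2) defines the actions over $\FF_p$. We thereby obtain proper dg algebras $A_n$ over $\FF_p$, and by extension of scalars over every field of characteristic $p$.

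\begin{theorem}\label{thm:main}
Let $n_1,\dots,n_r$ be nonzero integers. Over any field of characteristic $p$, the dg algebra $B=A_{n_1}\otimes\dots\otimes A_{n_r}$ is regular if, and only if, no nonempty subfamily of the $n_i$ sums to zero. In that case $\Perf(B)$ also admits a bounded $t$-structure over $k=\overline{\FF}_p$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fields}, we may work over $k$. Let $G=(\ZZ/p)^r$ act on $\cC=\cC_{n_1}\otimes\dots\otimes\cC_{n_r}$. By the K\"unneth formula, $B$ is the endomorphism dg algebra of $\Ind(T_{n_1}\boxtimes\dots\boxtimes T_{n_r})$ in $\cC^G$. The action preserves a stability condition. By Lemma~\ref{lem:criterion}, $B$ is regular exactly when all objects of $\cC^G$ are homologically finite. In that case $\Perf(B)\simeq\cC^G$, which has a bounded $t$-structure.

Suppose that no nonempty subfamily sums to zero. We show by induction on $|H|$ that all objects of $\cC^H$ are homologically finite, for every subgroup $H\subseteq G$. This is clear for the trivial group. For $H\neq1$, let $S$ be the nonempty set of indices $i$ for which the $i$-th coordinate is nonzero on $H$. Put
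\[
a=\sum_{i\in S,\ n_i>0}n_i,\qquad b=\sum_{i\in S,\ n_i<0}|n_i|.
\]
By assumption $a\neq b$. Passing to opposite categories if necessary, we may assume $a>b$.

As an $H$-category, $\cC$ is a product of $a$ factors $D(\chi,0)$ with $\chi\neq0$, of $b$ factors $D(0,\chi')$ with $\chi'\neq0$, and of copies of $D(0,0)$. Pair each factor of the second kind with one of the first kind, and apply Lemma~\ref{lem:exchange}. This gives
\[
\cC\simeq\cC'\otimes D(0,0)^{\otimes e},\qquad \cC'=\bigotimes_{j=1}^aD(\chi_j,\chi_j'),
\]
where every $\chi_j$ is nonzero and exactly $a-b>0$ of the $\chi_j'$ vanish. By induction and Lemma~\ref{lem:trivialfactor}, $\cC'$ satisfies the hypotheses of Proposition~\ref{prop:wild}. That proposition and Lemma~\ref{lem:trivialfactor} complete the induction.

Conversely, suppose that $\sum_{i\in S}n_i=0$ for a nonempty set $S$. Let $H\cong\ZZ/p$ be the diagonal subgroup in the coordinates belonging to $S$. The same rearrangement identifies $\cC$ with a product of copies of $D(\mathrm{id},\mathrm{id})$ and $D(0,0)$. Since $g$ implements $w$, Lemma~\ref{lem:equivariance} shows that this action of $H$ comes from automorphisms of an abelian variety. The equivariant functor $R\Gamma$ sends the skyscraper sheaf $M$ at the origin to the trivial module $k$. So $M$ is not homologically finite. Neither is $\Ind_H^GM$, whose restriction to $H$ has $M$ as a summand. Hence $B$ is not regular.
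\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
For (1), take $A_1$. Its tensor powers are regular over every extension field by Theorem~\ref{thm:main}. If it were smooth, then $A_1\otimes A_1^{\op}=A_1\otimes A_{-1}$ would be smooth and hence regular, contrary to the theorem. For (2), take $r$ copies of $A_1$ and one copy of $A_{-r}$. The only nonempty subfamily of the indices which sums to zero is the whole family.
\end{proof}

\end{document}
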